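\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\ml{\mathcal{L}}
\newcommand\lb{\overline{\mathcal{L}}}
\newcommand\mt{\mathcal{T}}
\newcommand\mg{\mathcal{G}}
\newcommand\mv{\mathcal{V}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Mb{\overline{M}}
\newcommand\Yb{\overline{Y}}
\newcommand\one{\mathbf{1}}
\newcommand\IC{\operatorname{IC}}
\newcommand\IH{\operatorname{IH}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{Hyperplane arrangements and Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
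\maketitle

\begin{abstract}
In the first part of this paper we show that level structures on hyperelliptic curves, of every genus and level, are motivic direct summands of Gauss--Manin systems of Schechtman--Varchenko arrangements with rational weights. The proof uses tensor product invariants of spin representations, and a criterion which reduces the problem to monodromy.

In the second part we study the arrangements with two marked points, which have no moduli. We show that the images of compactly supported cohomology in the cohomology of their rank one local systems contain, up to Tate twist, all the simple motives in the intersection cohomology of Siegel threefolds, of any level and weight. The same holds for the Gaussian and Eisenstein Picard modular surfaces of any level, for $\mathcal{A}_3$, and for $\Mb_{g,n}$ with $g\leq 4$.
\end{abstract}

\section{Introduction}
Let $M\geq 0$, and consider the arrangement in $\mathbb{A}^M$ formed by the hyperplanes
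\begin{equation}\label{arr}
t_b=0,\qquad t_b=1,\qquad t_b=t_c\quad (b\neq c).
\end{equation}
Schechtman and Varchenko \cite{SV} attach this arrangement to the two marked points $0$ and $1$. Its complement $U_M$ is the moduli space $M_{0,M+3}$. Let $f_1,\dots,f_r$ be equations for the hyperplanes, and choose rational weights $a=(a_1,\dots,a_r)$. The branches of the inverse of $\Phi_a=\prod f_i^{a_i}$ span a rank one local system $\ml(a)$ of finite order. We are interested in
\begin{equation}\label{image}
I^M(a)=\operatorname{Image}\bigl(H^M_c(U_M,\ml(a))\to H^M(U_M,\ml(a))\bigr).
\end{equation}
This is a pure motive of weight $M$. Throughout, motives are Nori motives over $\Qb\subset\mathbb{C}$ with coefficients in $\Qb$. The reader may think of Hodge structures instead.

\begin{defi}
A pure motive is a Selberg motive if each of its simple summands is a Tate twist of a direct summand of some $I^M(a)$.
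\end{defi}

\subsection{The case of two marked points}
Belkale, Brosnan and Mukhopadhyay \cite{BBM} found a formula for the map in \eqref{image}. Completing an argument of Looijenga \cite{L}, they used it to identify spaces of tensor product invariants with isotypical parts of such images (for resonant weights, the supports have to be modified). The invariants therefore carry Hodge structures, and in fact motives \cite{BFM}. By the factorization theorem of \cite{BFM}, the motives with two finite marked points are the pieces into which all the others degenerate. Their Hodge and weight filtrations are studied in \cite{BFM,BF}.

We ask which motives arise from the arrangements \eqref{arr} as $a$ ranges over all rational weights. The familiar examples are very special.
\begin{enumerate}
\item[(a)] For $a=0$ everything is of Tate type. Even with boundary conditions, the periods are only multiple zeta values \cite{GM,Brown}.
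\item[(b)] For $M=1$ one gets the motives of Fermat curves, whose periods are beta values.
\item[(c)] Selberg's integral is a product of gamma values. The multiplicity motives of the Pieri rule for $V_\lambda\otimes\mathbb{C}^n$ are tensor products of motives with $M=1$ \cite{BFM}.
\end{enumerate}
Euler's integral for ${}_nF_{n-1}(1)$ gives further examples. For graph hypersurfaces, Belkale and Brosnan \cite{BB} showed that a similar list of examples gave a misleading picture. Their proof uses the moduli of matroids, while the arrangements \eqref{arr} are rigid.

\subsection{Applications to Shimura varieties and moduli of curves}
For a moduli space $S$ of polarized abelian varieties, let $S^*$ be its Baily--Borel compactification and let $\mv$ be the first cohomology of the universal family. Let $\mathcal{A}_g(N)$ be a connected component of the moduli space of principally polarized abelian $g$-folds with full level $N$ structure. On the coarse space $\mathcal{A}_3=\mathcal{A}_3(1)$, the even tensor powers of $\mv$ are defined over a dense open set.

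\begin{theorem}\label{main}
The following are Selberg motives for all $i,k\geq 0$.
\begin{enumerate}
\item[(a)] $\IH^i(\mathcal{A}_2(N)^*,\mv^{\otimes k})$, for every $N\geq 3$.
\item[(b)] $\IH^i(S_K(N)^*,\mv^{\otimes k})$, for every $N\geq 3$. Here $S_K(N)$ is the Picard modular surface of level $N$ for $K=\mathbb{Q}(\sqrt{-1})$ or $K=\mathbb{Q}(\sqrt{-3})$ (see Section \ref{picard}).
\item[(c)] $\IH^i(\mathcal{A}_3^*,\mv^{\otimes 2k})$, and $H^i(\Mb_{g,n})$ for $g\leq 4$ and all $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $\Pi$ be a cuspidal automorphic representation of $\operatorname{GSp}_4$ over $\mathbb{Q}$ which is in the discrete series at infinity, and is neither CAP nor endoscopic. Let $\rho_\Pi$ be its four dimensional $\ell$-adic representation. Over a sufficiently large number field, every irreducible constituent of $\rho_\Pi$ is a Tate twist of a constituent of the $\ell$-adic realization of some $I^M(a)$.
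\item[(b)] Every period of a motive in Theorem \ref{main} is a $\Qb[\pi,\pi^{-1}]$-linear combination of integrals
$$\int_\gamma\ \prod_{b}t_b^{\alpha_b}(1-t_b)^{\beta_b}\prod_{b<c}(t_b-t_c)^{\delta_{bc}}\,dt_1\cdots dt_M$$
with rational exponents, taken over twisted cycles $\gamma$ in $U_M$.
\end{enumerate}
\end{corollary}

\subsection{Level structures}
Theorem \ref{main} is deduced from a statement about arrangements with moving marked points. Put $P_m=\Mb_{0,m+3}$, and let
$$p:U_{m+M}\to U_m,\qquad \pi:P_{m+M}\to P_m$$
forget the last $M$ points. The fibres of $p$ are the Schechtman--Varchenko complements for the marked points $0,1,t_1,\dots,t_m$. We call a rank one local system of finite order a \emph{Kummer sheaf}. If $\ml$ is a Kummer sheaf on $U_{m+M}$, we write $\lb$ for its underived direct image on $P_{m+M}$.

\begin{theorem}\label{level}
Let $m,N\geq 1$. Let $f:Y\to U_m$ be the covering whose fibre at $t$ is the set of bases of $H_1(C_t,\mathbb{Z}/N)$, where $C_t$ is the hyperelliptic curve
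\begin{equation}\label{hyp}
y^2=x(x-1)(x-t_1)\cdots(x-t_m).
\end{equation}
Then the motivic sheaf $f_*\Qb$ is a direct summand of a finite sum of Tate twists of sheaves $R^i\pi_*\lb|_{U_m}$.
\end{theorem}

Thus coverings with monodromy groups $\operatorname{Sp}_{2g}(\mathbb{F}_\ell)$ can be recovered from abelian coverings in more variables.

\subsection{Main steps}
\begin{enumerate}
\item The direct images of Kummer sheaves generate categories $\mt_m$ which are stable under tensor products, subquotients and further direct images (Section \ref{sheaves}).
\item Whether a sheaf with finite monodromy lies in $\mt_m$ is a question about monodromy alone (Section \ref{finite}).
\item The realization of invariants in \cite{BBM,BFM} holds for every $\kappa\neq0$. We apply it to spin representations of $\mathfrak{so}_N$ at the resonant value $\kappa=\pm N$. By a theorem of Rowell and Wenzl \cite{RW}, the monodromy has the Gaussian representations of Goldschmidt and Jones \cite{GJ} among its composition factors. These detect level structures (Section \ref{spin}).
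\item For Picard surfaces we also lift configurations along cyclic coverings of the line (Section \ref{cyclic}). Such lifts were used by Anderson and Ihara \cite{AI} in their study of Galois actions.
\end{enumerate}
In genus one, Theorem \ref{level} has a precursor in the proposal of Mukhi, Panda and Sen \cite{MPS} that characters of certain rational conformal field theories are Dotsenko--Fateev integrals (see also \cite{MPoS}). We do not prove that every motive over $\Qb$ is a Selberg motive; see Question \ref{all}.

\section{Hypergeometric sheaves}\label{sheaves}
\subsection{Motivic sheaves}
For a quasi-projective variety $X$ over $\Qb$, let $D(X)$ be the bounded derived category of perverse Nori motives on $X$, with coefficients extended to $\Qb$. Its unit object is written $\one$. We use the following results of Ivorra--Morel \cite[Sections 5, 6]{IM} and Terenzi \cite{Ter}.
\begin{enumerate}
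\item[(a)] The categories $D(X)$ have the six operations. These commute with the Betti realization, which is exact and faithful on perverse motives.
\item[(b)] There is a theory of weights. Intermediate extensions and proper direct images preserve purity. A pure complex is a direct sum of shifts of simple perverse motives.
\item[(c)] Let $X$ be smooth and connected, and call an object \emph{lisse} if its Betti realization is a local system in degree zero. Then the lisse objects form a Tannakian category.
\end{enumerate}
From now on direct images are derived. A representation $V$ of the group $G$ of a finite Galois covering $f:Y\to X$ gives a lisse sheaf $(f_*\one\otimes V)^G$, pure of weight zero. We call these \emph{Artin sheaves}. In this way every local system with finite monodromy, and in particular every Kummer sheaf, is regarded as an object of $D(X)$.

\subsection{Compactifications}\label{compact}
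The boundary $P_m-U_m$ is a divisor with simple normal crossings. If $Y\to U_m$ is a finite covering, the normalization $\bar f:\Yb\to P_m$ of $P_m$ in $Y$ therefore has quotient singularities. For an Artin sheaf $F$ as above, put $\overline F=(\bar f_*\one\otimes V)^G$. Then $\overline F[m]=\IC(F)$. The restriction of $\overline F$ to an open boundary stratum is an Artin sheaf, whose fibre is the space of invariants of the local monodromy. For a Kummer sheaf this restriction is zero or a Kummer sheaf.

Over $U_m$, the map $\pi$ is smooth and the boundary of $P_{m+M}$ has relative normal crossings. A stable curve lying over $U_m$ has exactly one component which $\pi$ does not contract. So each boundary stratum over $U_m$ has the form
\begin{equation}\label{stratum}
U_{m+M_0}\times U_{M_1}\times\dots\times U_{M_s},\qquad M_0+\dots+M_s<M,
\end{equation}
and maps to $U_m$ through the first factor.

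\subsection{The categories $\mt_m$}
\begin{defi}
Let $\mt_m^M\subset D(U_m)$ be the smallest triangulated subcategory which is closed under direct summands and Tate twists, and which contains $p_!\ml$ for all Kummer sheaves $\ml$ on $U_{m+M'}$ with $M'\leq M$. Put $\mt_m^{-1}=0$ and $\mt_m=\bigcup_M\mt_m^M$.
\end{defi}

\begin{lemma}\label{graphic}
Let $X\subset U_m\times\mathbb{A}^M$ be the complement of some of the hyperplanes \eqref{arr} of $\mathbb{A}^{m+M}$. The direct image with compact supports on $U_m$ of a Kummer sheaf on $X$ lies in $\mt_m^M$.
\end{lemma}
\begin{proof}
Stratify $X$ according to which of the equations \eqref{arr} hold. Each stratum is isomorphic over $U_m$ to some $U_{m+M'}$ with $M'\leq M$. Now use the localization triangles.
\end{proof}

By a \emph{forgetful map} $U_{m'}\to U_m$ we mean a map which forgets any $m'-m$ of the $m'+3$ marked points and renumbers the others.

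\begin{lemma}\label{closure}
The category $\mt_m$ is closed under tensor products. If $\varphi:U_{m'}\to U_m$ is a forgetful map, then $\varphi^*\mt_m\subset\mt_{m'}$ and $\varphi_!\mt_{m'}\subset\mt_m$.
\end{lemma}
\begin{proof}
It is enough to treat the generators $p_!\ml$. A renumbering of the marked points lifts to $U_{m+M}$, so we may assume that $\varphi$ forgets the last coordinates. Then $\varphi_!$ sends generators to generators. For the other two assertions, use base change and the K\"unneth formula, and apply Lemma \ref{graphic} to the fibre products $U_{m+M}\times_{U_m}U_{m+M'}$.
\end{proof}

Next we deal with subquotients. This is where purity is needed.

\begin{lemma}\label{pure}
\begin{enumerate}
\item[(a)] For a Kummer sheaf $\ml$ on $U_{m+M}$, the cone of $p_!\ml\to\pi_*\lb|_{U_m}$ lies in $\mt_m^{M-1}$.
\item[(b)] Objects of $\mt_m^M$ have lisse cohomology sheaves, and $\mt_m^M$ is closed under duals.
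\item[(c)] Let $E$ be a simple subquotient of a cohomology sheaf of an object of $\mt_m$. There are a Kummer sheaf $\ml$ on some $U_{m+M}$ and an integer $j$ such that $\IC(E)$ is a direct summand of a shift of $\pi_*\lb(j)$ in $D(P_m)$. In particular $E\in\mt_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cone in (a) is a successive extension of direct images with compact supports of Kummer sheaves on the strata \eqref{stratum}. Lemma \ref{graphic} applies to these.

By (a) and induction on $M$, the complexes $\pi_*\lb|_{U_m}$ with at most $M$ fibre variables also generate $\mt_m^M$. They have lisse cohomology sheaves, since $\pi$ and its stratification are topologically locally trivial over $U_m$. By Poincar\'e duality, the dual of such a complex is a shift and twist of the one for $\ml^{-1}$. This proves (b).

Long exact sequences show that $E$ is a subquotient of some $R^i\pi_*\lb(j)|_{U_m}$. The complex $\pi_*\lb(j)$ is pure, so it is a sum of shifts of simple perverse motives. Each of these restricts on $U_m$ to zero or to a shift of a simple lisse sheaf. One of them must therefore be $\IC(E)$.
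\end{proof}

\subsection{The middle degree}
\begin{proposition}\label{middle}
A pure motive which is a subquotient of the cohomology of an object of $\mt_0$ is a Selberg motive.
\end{proposition}
\begin{proof}
We may assume that the motive, call it $X$, is simple. Let $M$ be minimal such that $X$ is a subquotient of the cohomology of an object of $\mt_0^M$. After a Tate twist, $X$ is a subquotient of some $H^i_c(U_M,\ml)$. Consider
$$R\Gamma_c(U_M,\ml)\to R\Gamma(P_M,\lb)\to R\Gamma(U_M,\ml).$$
The cone of the first map is in $\mt_0^{M-1}$ by Lemma \ref{pure}(a). Up to shift and twist, the second map is dual to the first map for $\ml^{-1}$, so its cone is in $\mt_0^{M-1}$ as well. By minimality, $X$ is not a subquotient of the kernel of $H^i_c(U_M,\ml)\to H^i(U_M,\ml)$. Hence it is a subquotient of the image. Since $U_M$ is smooth and affine, the image vanishes unless $i=M$. For $i=M$ it is pure, so $X$ is a direct summand of it.
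\end{proof}

\section{Sheaves with finite monodromy}\label{finite}
We say that a complex local system on $U_m$ \emph{occurs in} $\mt_m$ if each of its irreducible constituents is a constituent of the Betti realization of a cohomology sheaf of an object of $\mt_m$. This condition only concerns representations of $\pi_1(U_m)$.

\begin{proposition}\label{criterion}
If the local system of an Artin sheaf $F$ occurs in $\mt_m$, then $F\in\mt_m$.
\end{proposition}
\begin{proof}
We may assume that $F$ is irreducible. The functions $t_1/t_2,\dots,t_{m-1}/t_m,t_m$ are local coordinates at a zero dimensional stratum $o\in P_m$, and near $o$ the boundary is the union of the coordinate hyperplanes. The local monodromy of $F$ at $o$ is finite and abelian, so it has an eigenvector. The coordinates are units on $U_m$. We can therefore twist $F$ by a Kummer sheaf so that this vector becomes invariant. By Lemma \ref{closure}, the twist affects neither the hypothesis nor the conclusion. So we assume that $\overline F_o=\one^{\oplus e}$ with $e>0$.

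Choose $E$ as in Lemma \ref{pure}(c) such that the local system of $F$ is a constituent of that of $E$. The latter is a summand of some $R^i\pi_*\lb|_{U_m}$, so it is semisimple by Deligne's theorem. Hence the motive
$$R=H^0(U_m,F^\vee\otimes E)$$
is non-zero. The evaluation map $F\otimes R\to E$ is injective on Betti realizations, by Schur's lemma. Since $E$ is simple, $E=F\otimes R$.

It remains to remove the constant factor $R$. We have $\IC(E)=\overline F[m]\otimes R$, and this is a summand of a shift of $\pi_*\lb(j)$. Taking stalks at $o$, we find that $R$ is a summand of a shift of $R\Gamma(\pi^{-1}(o),\lb)(j)$. The fibre $\pi^{-1}(o)$ is a union of boundary strata, each of which is a product of spaces $U_{M'}$. So $R\in\mt_0$ by Lemma \ref{graphic}, and $R^\vee\in\mt_0$ by Lemma \ref{pure}(b). Finally, $F$ is a summand of $F\otimes R\otimes R^\vee=E\otimes R^\vee$, which lies in $\mt_m$ by Lemma \ref{closure}.
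\end{proof}

\begin{defi}
A finite covering $f:Y\to U_m$ is hypergeometric if $f_*\one\in\mt_m$.
\end{defi}

\begin{remark}\label{covers}
By Lemma \ref{closure}, this property passes to unions of components, intermediate coverings, disjoint unions, fibre products, and pullbacks under forgetful maps. A connected Galois covering is hypergeometric as soon as one faithful representation of its group occurs in $\mt_m$. Indeed, that representation lies in $\mt_m$ by Proposition \ref{criterion}, and every irreducible representation is a summand of one of its tensor powers.
\end{remark}

\section{Proof of Theorem \ref{level}}\label{spin}
Put $n=m+2$. We view $U_m$ as the slice $z_1=0$, $z_2=1$ in the configuration space of $n$ points on $\mathbb{A}^1$. Thus $\pi_1(U_m)$ maps to the braid group $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$.

\subsection{Tensor product invariants}
\begin{lemma}\label{KZ}
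Let $\mathfrak{g}$ be a simple Lie algebra, let $\lambda_1,\dots,\lambda_n$ be dominant integral weights, and let $\kappa\in\mathbb{Q}^\times$. The Knizhnik--Zamolodchikov (KZ) local system with fibre $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$ occurs in $\mt_m$.
\end{lemma}
\begin{proof}
By Lemma \ref{pure}(b) it suffices to treat the dual local system. This is a direct sum of duals of the systems of coinvariants $(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\otimes V_\nu^*)_{\mathfrak{g}}$.

Let $\ml$ be the Kummer sheaf on $U_{m+M}$ given by the corresponding Schechtman--Varchenko master function. Let $W\subset\pi^{-1}(U_m)$ be the complement of those boundary divisors along which the order of the master function is not a positive integer. Write $j:U_{m+M}\to W$ and $k:W\to\pi^{-1}(U_m)$ for the inclusions. For every $\kappa\neq0$, the Schechtman--Varchenko map is a flat injection of the dual of the coinvariants into $R^M\pi_*(k_*j_!\ml)$. This is proved in \cite{L,BBM} for $\nu=0$, and in \cite[Section 3 and Appendix]{BFM} for all $\nu$.

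On an open stratum, each cohomology sheaf of $k_*j_!\ml$ is a (possibly empty) direct sum of copies of the restriction of $\lb$. This is seen in local coordinates at a normal crossing. So every constituent of $R^M\pi_*(k_*j_!\ml)$ is a constituent of a direct image with compact supports of a Kummer sheaf on $U_{m+M}$ or on a stratum \eqref{stratum}. We conclude by Lemma \ref{graphic}.
\end{proof}

\subsection{Spin representations}
In Theorem \ref{level} we may replace $N$ by a multiple, so assume that $8$ divides $N$. Put
$$\xi=e^{\pi\sqrt{-1}/2N},\qquad q=\xi^2.$$
Let $S=S_+\oplus S_-$ be the sum of the half-spin representations of $\mathfrak{so}_N$. The $R$-matrix of $U_q(\mathfrak{so}_N)$ gives an action of $B_n$ on $S^{\otimes n}$.

\begin{lemma}\label{quantum}
The restriction of this representation to $\pi_1(U_m)$ occurs in $\mt_m$.
\end{lemma}
\begin{proof}
Let $h=1/\kappa$ vary. By the Drinfeld--Kohno theorem \cite{Dr}, the KZ monodromy is equivalent over $\mathbb{C}[[h]]$ to the $R$-matrix representation with parameter $e^{\pm\pi\sqrt{-1}h}$; the sign depends on conventions. The trace of a braid in either representation is an entire function of $h$. So the two characters agree for all $h$, and the representations have the same composition factors. Take $\kappa=\pm N$ and apply Lemma \ref{KZ} to the summands $S_{\pm}\otimes\dots\otimes S_{\pm}$.
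\end{proof}

Let $T$ be the complex algebra with generators $u_1,\dots,u_{n-1}$ and relations
$$u_i^{2N}=1,\qquad u_iu_{i+1}=q\,u_{i+1}u_i,\qquad u_iu_j=u_ju_i\quad(|i-j|>1).$$
It is semisimple, and the ordered monomials $u^v$, $v\in(\mathbb{Z}/2N)^{n-1}$, form a basis. Define a function $\gamma$ on the $2N$-th roots of unity by
$$\gamma(q^s)=\xi^{(N-1)s^2}.$$
We can then form the elements $\gamma(u_i)\in T$.

\begin{theorem}[Rowell--Wenzl {\cite[Section 4]{RW}}]\label{RWthm}
Let $\mathcal{B}\subset\operatorname{End}(S^{\otimes n})$ be the algebra generated by $B_n$. There is a homomorphism $\mathcal{B}\to T$ which sends $\sigma_i$ to $c\,\gamma(u_i)$, where $c$ is a root of unity.
\end{theorem}

\begin{remark}
To compare with the formulation in \cite{RW}: the algebra of endomorphisms of $S^{\otimes n}$ for $U_q(\mathfrak{so}_N)\rtimes\mathbb{Z}/2$ contains $\mathcal{B}$, and its quotient by the negligible endomorphisms is embedded there in $T$. The summand $\wedge^s\mathbb{C}^N$ of $S\otimes S$ corresponds to the eigenvalues $q^{\pm s}$ of $u_i$. Up to a common factor, the braiding acts on this summand by
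$$(-1)^{(N-2s)(N-2s+2)/8}\,(\sqrt{-1})^s\,\xi^{-s^2}$$
\cite[Section 2]{RW}. When $8$ divides $N$ this equals $(\sqrt{-1})^{s^2}\xi^{-s^2}=\gamma(q^s)$.
\end{remark}

\subsection{The Gaussian representation}
Let $\rho:B_n\to T^\times$ be the resulting homomorphism. The definition of $\gamma$ gives
$$\gamma(q^{\pm1}u)=\xi^{N-1}u^{\pm(N-1)}\gamma(u).$$
Since $\gamma(u_i)u_{i\pm1}=u_{i\pm1}\gamma(q^{\pm1}u_i)$, we obtain
\begin{equation}\label{conj}
\rho(\sigma_i)\,u_{i\pm1}\,\rho(\sigma_i)^{-1}=\xi^{N-1}\,u_{i\pm1}\,u_i^{\pm(N-1)}.
\end{equation}
The other generators of $T$ commute with $\rho(\sigma_i)$.

It follows that $\rho(B_n)$ is finite. Indeed, it normalizes the finite group generated by $\xi$ and the $u_i$, so a subgroup of finite index is central in $T$. This subgroup acts by scalars on each simple $T$-module. Only finitely many scalars appear, because the determinants of the $\rho(\sigma_i)$ are roots of unity.

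Let $\Lambda_n$ be the lattice with basis $e_1,\dots,e_{n-1}$, on which $B_n$ acts by
\begin{equation}\label{PL}
\sigma_i(e_{i\pm1})=e_{i\pm1}\mp e_i,\qquad \sigma_i(e_j)=e_j\quad(|i-j|\neq1).
\end{equation}
By the Picard--Lefschetz formula, this is the monodromy action on the first homology of the affine curve \eqref{hyp}, in a basis of suitably oriented vanishing cycles. In particular $H_1(C_t,\mathbb{Z})$ is a quotient of $\Lambda_n$. By \eqref{conj}, conjugation by $\rho(B_n)$ permutes the lines $\mathbb{C}u^v$, and its action on the exponents $v$ agrees modulo $N$ with \eqref{PL}. Therefore
\begin{equation}\label{kernel}
\ker\rho\ \text{ acts trivially on }\ \Lambda_n/N\Lambda_n.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{level}}
Left multiplication on $T$ is a faithful representation of the finite group $G=\rho(\pi_1(U_m))$. It is also a $\mathcal{B}$-module. Since $S^{\otimes n}$ is a faithful $\mathcal{B}$-module, every simple $\mathcal{B}$-module is a composition factor of it. So the representation $T$ of $G$ occurs in $\mt_m$, by Lemma \ref{quantum}. By Remark \ref{covers}, the covering with group $G$ is hypergeometric. Together with \eqref{kernel}, this proves:

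\begin{proposition}\label{lattice}
Let $N\geq1$. A finite covering of $U_m$ is hypergeometric if the kernel of the action of $\pi_1(U_m)$ on $\Lambda_{m+2}/N\Lambda_{m+2}$ acts trivially on its fibre.
\end{proposition}

This applies to the covering in Theorem \ref{level}. The theorem follows by applying Lemma \ref{pure}(c) to the simple summands of $f_*\one$. \qed

\section{Cyclic coverings of the line}\label{cyclic}
Fix $d\geq2$. Let $U_m^{(d)}\subset\mathbb{A}^m$ be the complement of the hyperplanes
\begin{equation}\label{monomial}
s_i=0,\qquad s_i=\zeta s_j\qquad(\zeta^d=1,\ 0\leq j<i\leq m),
\end{equation}
where $s_0=1$. The map $\psi:U_m^{(d)}\to U_m$ given by $t_i=s_i^d$ is a finite covering.

\begin{lemma}\label{kummer}
If $\ml$ is a Kummer sheaf on $U_m^{(d)}$, then $\psi_*\ml\in\mt_m$.
\end{lemma}
\begin{proof}
First let $m=1$, and consider $\mathcal{H}=\psi_*\ml$ for the Kummer sheaf $\ml$ of $(1-s)^\alpha$. If $\alpha\in\mathbb{Z}$, then $\mathcal{H}$ is a sum of Kummer sheaves. Otherwise the $d$ translates of $\ml$ are distinct, so $\mathcal{H}$ is irreducible of rank $d$. Its local monodromies at $0$ and $\infty$ have distinct eigenvalues, and the one at $1$ is a complex reflection. The dimensions of the three centralizers add up to $d+d+((d-1)^2+1)=d^2+2$. So $\mathcal{H}$ is rigid.

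By Katz \cite[Theorem 8.4.1]{Katz}, an irreducible rigid local system on $U_1$ with quasi-unipotent local monodromy is a subquotient of a direct image of the kind considered in Lemma \ref{graphic}. (In our case this is Euler's integral for ${}_dF_{d-1}$.) Proposition \ref{criterion} now gives $\mathcal{H}\in\mt_1$.

For general $m$, the sheaf $\psi_*(\ml\otimes\ml')$ is a summand of $\psi_*\ml\otimes\psi_*\ml'$. So it suffices to treat the Kummer sheaves of $s_i^\alpha$ and of $(1-s_i/\zeta s_j)^\alpha$. The first is the pullback of a Kummer sheaf on $U_m$. The second is a summand of $\psi^*\varphi^*\mathcal{H}$, where $\varphi=t_i/t_j:U_m\to U_1$ is a forgetful map (with $t_0=1$). In both cases $\ml$ is a summand of $\psi^*F$ for some $F\in\mt_m$. Then $\psi_*\ml$ is a summand of $F\otimes\psi_*\one$, and $\psi_*\one$ is a sum of Kummer sheaves.
\end{proof}

Put $m'=d(m+1)-1$. Let $\iota:U_m^{(d)}\to U_{m'}$ send $s$ to the configuration formed by $0$, $\infty$ and the points $\zeta s_i$, where $\zeta^d=1$ and $0\leq i\leq m$.

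\begin{proposition}\label{lift}
We have $\psi_*\iota^*\mt_{m'}\subset\mt_m$. In particular, if $Y\to U_{m'}$ is hypergeometric, so is the composite covering $\iota^*Y\to U_m^{(d)}\to U_m$.
\end{proposition}
\begin{proof}
Let $\ml$ be a Kummer sheaf on $U_{m'+M}$. The pullback of $U_{m'+M}$ under $\iota$ is the space of pairs $(s,w)$, with $w\in\mathbb{A}^M$, such that
$$w_b\neq0,\qquad w_b^d\neq s_i^d\quad(0\leq i\leq m),\qquad w_b\neq w_c\quad(b\neq c).$$
Stratify it according to which of the equations $w_b=\zeta w_c$ hold. Each stratum is isomorphic over $U_m^{(d)}$ to some $U_{m+M'}^{(d)}$, and its map to $U_m$ factors as
$$U^{(d)}_{m+M'}\xrightarrow{\ \psi\ }U_{m+M'}\xrightarrow{\ p\ }U_m.$$
Thus $\psi_*\iota^*p_!\ml$ is a successive extension of complexes $p_!\psi_*\ml'$, where $\ml'$ is a Kummer sheaf. These lie in $\mt_m$ by Lemmas \ref{kummer} and \ref{closure}.
\end{proof}

\section{Proof of Theorem \ref{main}}
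\subsection{Some generalities}
\begin{proposition}\label{descent}
Let $f:Y\to U_m$ be a connected finite covering, and let $\mg$ be a pure lisse sheaf on $Y$ with $f_*\mg\in\mt_m$. Let $h:\Yb\to Z$ be a surjective morphism to a projective variety, and let $\mathcal{W}$ be a pure lisse sheaf on a smooth dense open set $Z^\circ\subset Z$. Assume that $h^*\mathcal{W}$ is a direct summand of $\mg$ over a dense open subset of $Y$. Then $\IH^i(Z,\mathcal{W})$ is a Selberg motive for every $i$.
\end{proposition}
\begin{proof}
The map $\bar f:\Yb\to P_m$ is finite, so $\bar f_*\IC(\mg)=\IC(f_*\mg)$. Apply Lemma \ref{pure}(c) to the simple summands of $f_*\mg$. It shows that $R\Gamma(\Yb,\IC(\mg))$ is a summand of a sum of shifts and twists of complexes $R\Gamma(P_{m+M},\lb)$. These are in $\mt_0$ by Lemma \ref{pure}(a). Hence $R\Gamma(\Yb,\IC(h^*\mathcal{W}))\in\mt_0$.

Since $\Yb$ has quotient singularities, $\IC(h^*\mathcal{W})$ equals $h^*\mathcal{W}[m]$ over $Z^\circ$. Its direct image on $Z^\circ$ is $\mathcal{W}\otimes h_*\one[m]$. After shrinking $Z^\circ$, this has lisse cohomology sheaves, and the lowest one contains $\mathcal{W}$. The complex $h_*\IC(h^*\mathcal{W})$ is pure, so it has a shift of $\IC(\mathcal{W})$ as a direct summand. Therefore $R\Gamma(Z,\IC(\mathcal{W}))\in\mt_0$. Its cohomology groups are pure, and Proposition \ref{middle} applies.
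\end{proof}

To produce the maps $h$ we use Borel's extension theorem \cite{Borel}: a holomorphic map from $(\Delta^*)^a\times\Delta^b$ to a torsion free arithmetic quotient $S$ of a bounded symmetric domain extends to a map $\Delta^{a+b}\to S^*$. Locally, the pair $(\Yb,Y)$ is a quotient of $(\Delta^{a+b},(\Delta^*)^a\times\Delta^b)$ by a finite group. So a moduli map $Y\to S$ extends to a morphism $\Yb\to S^*$. If the arithmetic group has torsion, the same conclusion follows by first adding a level structure.

\subsection{Siegel threefolds}
Take $m=3$ in \eqref{hyp}. Let $Y$ be a component of the space of symplectic level $N$ structures on the Jacobians of these genus two curves. It is hypergeometric by Proposition \ref{lattice}. A general principally polarized abelian surface is a Jacobian, so we get a surjection $h:\Yb\to\mathcal{A}_2(N)^*$.

The first cohomology of the family \eqref{hyp} is $E=R^1\pi_*\lb|_{U_3}$, where $\ml$ is the Kummer sheaf of order two on $U_4$ defined by $y$. Thus $E\in\mt_3$, and $h^*\mv=f^*E$ on $Y$. For $\mg=f^*E^{\otimes k}$ we have $f_*\mg=E^{\otimes k}\otimes f_*\one\in\mt_3$. Proposition \ref{descent} gives Theorem \ref{main}(a).

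\subsection{Picard modular surfaces}\label{picard}
Let $d=2$ or $d=3$, so that $K=\mathbb{Q}(\mu_{2d})$ is $\mathbb{Q}(\sqrt{-1})$ or $\mathbb{Q}(\sqrt{-3})$. Over $U_2$ consider the curves
\begin{equation}\label{pic}
y^{2d}=x\,Q(x)^d,\qquad Q(x)=(x-1)(x-t_1)(x-t_2).
\end{equation}
Let $A$ be the part of the Jacobian on which $\mu_{2d}$ acts through primitive characters. The exponents at $0,1,t_1,t_2,\infty$ are
$$\tfrac1{2d},\quad\tfrac12,\quad\tfrac12,\quad\tfrac12,\quad\tfrac12-\tfrac1{2d}.$$
They lie in $(0,1)$ and add up to $2$. By \cite[Sections 2, 3]{DM}, $A$ is a polarized abelian threefold with an action of $\mathcal{O}_K$ of signature $(2,1)$, and its period map to the $2$-ball is a local isomorphism.

We let $S_K(N)$ be a connected component of the moduli space of polarized $\mathcal{O}_K$-threefolds of this type with full level $N$ structure. It is the quotient of the ball by the principal congruence subgroup of level $N$ in the unitary group of $H_1(A,\mathbb{Z})$. All hermitian forms of signature $(2,1)$ over $K$ are similar. So the surfaces $S_K(N)$ cover all Picard modular surfaces for $K$.

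Put $v=y^2/Q(x)$. Then $v^d=x$, and over $U_2^{(d)}$ the curve \eqref{pic} becomes
$$y^2=v\,Q(v^d)=v\prod_{\zeta^d=1}(v-\zeta)(v-\zeta s_1)(v-\zeta s_2).$$
This is the pullback of the family \eqref{hyp} under $\iota$. By Propositions \ref{lattice} and \ref{lift}, the $N$-torsion of its Jacobian becomes constant on a hypergeometric covering of $U_2$. The same is then true of $A[N]$. A component $Y$ of this covering gives a surjection $h:\Yb\to S_K(N)^*$.

The first cohomology $E$ of $A$ is a sum of two sheaves $R^1\pi_*\lb|_{U_2}$, so $E\in\mt_2$. Proposition \ref{descent} with $\mg=f^*E^{\otimes k}$ gives Theorem \ref{main}(b).

\subsection{Curves of genus at most four}
Let $g\leq4$, $b=2g+4$ and $n\geq1$. Let $Y_n\to M_{0,b+n}$ be the covering which classifies connected triple covers of the line, simply branched at the first $b$ marked points, together with a numbering of the fibre over each of the last $n$ points.

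\begin{lemma}\label{trigonal}
The covering $Y_n$ is hypergeometric.
\end{lemma}
\begin{proof}
First let $n=1$, and place the last point at infinity. Identify the numbered fibre with $\mathbb{Z}/3$. The transpositions are then the reflections $w\mapsto2x-w$ with $x\in\mathbb{Z}/3$. A point in a fibre of $Y_1$ is a non-constant vector $(x_1,\dots,x_b)$ for which the product of the reflections is trivial. This means that the vector lies in the hyperplane
$$x_1-x_2+x_3-\dots-x_b=0.$$
The braid $\sigma_i$ acts by $(x_i,x_{i+1})\mapsto(2x_i-x_{i+1},x_i)$. Let $\epsilon_1,\dots,\epsilon_b$ be the standard basis. The vectors $e_i=\epsilon_i+\epsilon_{i+1}$ form a basis of the hyperplane, and $\sigma_i(x)=x+(x_i-x_{i+1})e_i$. This is the action \eqref{PL}. So the fibre of $Y_1$ embeds equivariantly in $\Lambda_b/3\Lambda_b$, and Proposition \ref{lattice} applies.

The triple covers in question have no automorphisms. Hence $Y_n$ is a union of components of the fibre product of $n$ pullbacks of $Y_1$ under forgetful maps. Now use Remark \ref{covers}.
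\end{proof}

Let $2g-2+n>0$. Marking the first point of each numbered fibre gives a map $Y_n\to M_{g,n}$. A general curve of genus at most four is a simply branched triple cover of the line, so this map is dominant on some component $Y$. The theory of admissible covers \cite{HM,ACV} extends it to a surjection $h:\Yb\to\Mb_{g,n}$ onto the coarse moduli space. This space has quotient singularities, so its cohomology is its intersection cohomology. Proposition \ref{descent} with $\mg=\one$ shows that $H^i(\Mb_{g,n})$ is a Selberg motive. For $n=0$, compose $h$ with $\Mb_{g,1}\to\Mb_g$.

Finally take $g=3$ and $n=1$, so that $f:Y\to U_m$ with $m=b-2$. Let $\mathcal{C}\to Y$ be the universal triple cover, and let $E$ be its first cohomology. Let $\mathcal{C}^\circ\subset\mathcal{C}$ be the complement of the fibres over the marked points. It is a finite covering $f':\mathcal{C}^\circ\to U_{m+1}$, and it is hypergeometric because it is dominated by components of $Y_2$. The pure sheaf $f_*E$ is a quotient of $R^1p_!f'_*\one$. So $f_*E\in\mt_m$ by Lemmas \ref{closure} and \ref{pure}(c). For $k\geq1$, the sheaf $f_*(E^{\otimes2k})$ is a summand of $(f_*E)^{\otimes2k}$, and hence lies in $\mt_m$; for $k=0$ this is Lemma \ref{trigonal}.

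A general principally polarized abelian threefold is a Jacobian, so the period map extends to a surjection $\Yb\to\mathcal{A}_3^*$. Proposition \ref{descent} with $\mg=E^{\otimes2k}$ completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
By \cite{Weis}, $\rho_\Pi$ occurs, up to a Tate twist and a character of finite order, in the third interior cohomology of a Siegel threefold with coefficients in an algebraic representation. Interior cohomology is a subquotient of intersection cohomology. Over $\Qb$, the threefold may be taken to be a disjoint union of copies of $\mathcal{A}_2(N)$, and the coefficient sheaf is a summand of a Tate twist of some $\mv^{\otimes k}$. A morphism of motives over $\Qb$ commutes with the action of an open subgroup of the Galois group. So (a) follows from Theorem \ref{main}(a).

The top de Rham cohomology of $U_M$ with coefficients in $\ml(a)$ is spanned by the forms $\prod f_i^{k_i}\,dt_1\cdots dt_M$ with $k_i\in\mathbb{Z}$. The periods of $H^M(U_M,\ml(a))$, and hence of its submotives, are therefore $\Qb$-linear combinations of integrals $\int_\gamma\Phi_{a+k}\,dt_1\cdots dt_M$. A Tate twist multiplies periods by a power of $2\pi\sqrt{-1}$. This proves (b). \qed

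\subsection{Arbitrary coverings}
\begin{question}\label{all}
Is every finite covering of $M_{0,n}$ hypergeometric?
\end{question}
A positive answer for $n=4$, together with Belyi's theorem and Proposition \ref{descent}, would show that $H^1$ of every curve over $\Qb$ is a Selberg motive. A positive answer for all $n$ would remove the bound on $g$ in Theorem \ref{main}(c). We do not know the answer. By Proposition \ref{criterion}, it depends only on the composition factors of the pure braid group representations on the twisted cohomology of the Schechtman--Varchenko arrangements.

\begin{thebibliography}{MPoS}
\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem[AI]{AI} G. Anderson and Y. Ihara, \emph{Pro-$\ell$ branched coverings of $\mathbb{P}^1$ and higher circular $\ell$-units}, Ann. of Math. 128 (1988).
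\bibitem[BB]{BB} P. Belkale and P. Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).
\bibitem[BBM]{BBM} P. Belkale, P. Brosnan and S. Mukhopadhyay, \emph{Hyperplane arrangements and tensor product invariants}, arXiv:1611.01861.
\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.
\bibitem[BFM]{BFM} P. Belkale, N. Fakhruddin and S. Mukhopadhyay, \emph{Motivic factorisation of KZ local systems and deformations of representation and fusion rings}, arXiv:2309.16993.
\bibitem[Bo]{Borel} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).
\bibitem[Br]{Brown} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak{M}}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).
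\bibitem[Dr]{Dr} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).
\bibitem[GJ]{GJ} D. Goldschmidt and V. Jones, \emph{Metaplectic link invariants}, Geom. Dedicata 31 (1989).
\bibitem[GM]{GM} A. Goncharov and Yu. Manin, \emph{Multiple $\zeta$-motives and moduli spaces $\Mb_{0,n}$}, Compos. Math. 140 (2004).
\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem[IM]{IM} F. Ivorra and S. Morel, \emph{The four operations on perverse motives}, arXiv:1901.02096.
\bibitem[K]{Katz} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.
\bibitem[L]{L} E. Looijenga, \emph{The KZ system via polydifferentials}, Adv. Stud. Pure Math. 62 (2012).
\bibitem[MPS]{MPS} S. Mukhi, S. Panda and A. Sen, \emph{Contour integral representations for the characters of rational conformal field theories}, Nuclear Phys. B 326 (1989).
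\bibitem[MPoS]{MPoS} S. Mukhi, R. Poddar and P. Singh, \emph{Contour integrals and the modular $S$-matrix}, arXiv:1912.04298.
\bibitem[RW]{RW} E. Rowell and H. Wenzl, \emph{$SO(N)_2$ braid group representations are Gaussian}, Quantum Topol. 8 (2017); arXiv:1401.5329.
\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).
\bibitem[T]{Ter} L. Terenzi, \emph{Tensor structure on perverse Nori motives}, arXiv:2401.13547.
\bibitem[W]{Weis} R. Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque 302 (2005).
\end{thebibliography}
\end{document}
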